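\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Dcal}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{The Generalized Rank Invariant at a Base Point:\\
A Short Proof of Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

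\begin{abstract}
The Completeness theorem of Clause, Kim and M\'emoli concerns persistence
modules over an arbitrary poset. It says that the generalized rank invariant
(GRI) over any collection $\Ical$ of intervals distinguishes
$\Ical$-decomposable modules, and that M\"obius inversion over the bars
returns their multiplicities. Earlier proofs first compute the rank of an
infinite direct sum, and then establish a uniqueness statement over an
infinite poset of intervals. We avoid both steps by fixing one point of the
indexing poset. Both parts of the theorem then follow from one equation
involving a finite unitriangular matrix.

As a complement, we give short proofs of the same authors' results on
M\"obius invertibility for tame and for finitely presentable modules.
\end{abstract}

\section{Introduction}

A one-parameter persistence module can be reconstructed from the ranks of its
structure maps. With several parameters this fails \cite{CZ}, even for direct
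sums of interval modules. The \emph{generalized rank invariant} (GRI) of Kim
and M\'emoli \cite{KM} assigns a rank to every interval of the indexing poset.
Since intervals are very numerous, one usually keeps only some of these ranks.
Two questions then arise.

\begin{itemize}
\item[] \textbf{Question 1.} Which modules are distinguished by their ranks
over a prescribed collection of intervals?
\item[] \textbf{Question 2.} When is the GRI a signed count of intervals?
\end{itemize}

Clause, Kim and M\'emoli \cite{CKM} study both. Their treatment of Question 1
is built around their Completeness theorem, which is the subject of this note.

\subsection*{Contributions.}

\begin{enumerate}[label=\textbf{(\Roman*)},leftmargin=*]
\item We prove both parts of the Completeness theorem, for every poset and
every collection of intervals, directly from the definitions: see
\textbf{Theorem \ref{thm:main}}.

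The idea is to fix a point $p$ and to merge all the summands that vanish at
$p$ into a single module. That module contributes nothing to the rank over any
interval through $p$, and only finitely many summands remain. This one
reduction replaces both of the infinite arguments in earlier proofs: see
\textbf{Remark \ref{rem:compare}}. A few more lines give the more general
version of the first part due to Botnan, Oppermann and Oudot: see
\textbf{Proposition \ref{prop:BOO}}.

\item Independently of (I), we give short proofs of two known answers to
Question 2. Tameness does not imply M\"obius invertibility
(\textbf{Theorem \ref{thm:tame}}), and finite presentability over $\R^d$
implies it exactly when $d\le2$ (\textbf{Theorem \ref{thm:fp}}). The negative
statements follow from the pigeonhole principle at a base point.
\end{enumerate}
None of these statements is new.

\subsubsection*{Related work.}
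Patel \cite{Patel} described persistence diagrams as M\"obius inversions. Kim
and M\'emoli \cite{KM} used this viewpoint to prove completeness under
finiteness assumptions on the poset; see also \cite{AENY,DKM}. The following
works are closest to ours.

\begin{itemize}
\item Botnan, Oppermann and Oudot \cite[Propositions 2.1 and 2.10]{BOO} proved
Theorem \ref{thm:main}(i) for arbitrary posets. Theorem \ref{thm:main}(ii),
and with it the idea of inverting over the bars themselves, is from
\cite{CKM}.

\item Our ingredients are standard. Triangularity of the containment matrix is
classical \cite{Rota} and underlies all the proofs just mentioned. Both
\cite{BOO} and \cite{CKM} note that the limit-to-colimit map factors through
each vector space of the module. What we add is the reduction after which
these facts suffice.

\item In \cite[Section 3.4]{CKM}, M\"obius invertibility is asserted for
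finitely presentable $\R^d$-modules for all $d$. The corrected statement,
Theorem \ref{thm:fp}, is due to the same authors \cite{CKM26}. We have not
compared our arguments with the proofs in \cite{CKM26}, and we claim no
priority for our proof of Theorem \ref{thm:fp}. Its use of initial and final
maps follows \cite{DKM,BOO,BDL}.
\end{itemize}

\subsubsection*{Organization.}
Section \ref{sec:prelim} contains the definitions. Sections \ref{sec:main} and
\ref{sec:mobius} contain Contributions (I) and (II), and Section
\ref{sec:discussion} concludes.

\section{Preliminaries}\label{sec:prelim}

We fix notation for persistence modules in Section \ref{sec:modules}, for
M\"obius inversion in Section \ref{sec:inversion}, and for the GRI in Section
\ref{sec:GRI}.

\subsection{Persistence modules}\label{sec:modules}

Fix a field $k$ and a poset $P$. A \textbf{$P$-module} $M$ is a functor
$p\mapsto M_p$ from $P$ to finite-dimensional $k$-vector spaces.

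A subset $I\subseteq P$ is \textbf{connected} if it is nonempty and any two of
its points are joined by a finite sequence in $I$ whose consecutive terms are
comparable. It is \textbf{convex} if $p\le x\le q$ and $p,q\in I$ imply
$x\in I$. An \textbf{interval} is a connected convex subset, and $\Int(P)$ is
the set of intervals. For $J\in\Int(P)$, the module $k_J$ equals $k$ on $J$,
with identity maps, and vanishes elsewhere.

For $\Ical\subseteq\Int(P)$, a $P$-module $M$ is
\textbf{$\Ical$-decomposable} if\footnote{In \cite{CKM} this is phrased in
terms of indecomposable summands. The two phrasings agree by the existence and
uniqueness of decompositions into indecomposables \cite{BC}, which we do not
otherwise use.}
\[
M\cong\bigoplus_{J\in\Ical}(k_J)^{m_M(J)} .
\]
When $\Ical=\Int(P)$ we say \textbf{interval-decomposable}. We fix such a
decomposition and put $m_M=0$ outside $\Ical$. The intervals with $m_M(J)>0$
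are the \textbf{bars} of $M$, and $\Ical_M$ is the set of bars. At most
$\dim M_p$ bars contain a given point $p$.

\subsection{The M\"obius function}\label{sec:inversion}

For a finite collection $\Fcal$ of sets, define the $\Fcal\times\Fcal$ matrix
\[
Z_\Fcal(I,J):=\begin{cases}1,&I\subseteq J,\\0,&\text{otherwise.}\end{cases}
\]
If each set is listed before its proper supersets, $Z_\Fcal$ is upper
triangular with ones on the diagonal. Hence it is invertible over $\Z$. The
\textbf{M\"obius function} of $(\Fcal,\supseteq)$ is by definition
$\mu_\Fcal(J,I):=Z_\Fcal^{-1}(I,J)$. Equivalently, it vanishes unless
$J\supseteq I$, and
\[
\mu_\Fcal(J,J)=1,\qquad
\mu_\Fcal(J,I)=-\sum_{K\in\Fcal,\ J\supseteq K\supsetneq I}\mu_\Fcal(J,K)
\quad\text{for }J\supsetneq I .
\]
Thus $\mu_\Fcal(J,I)$ depends only on the members of $\Fcal$ between $I$ and
$J$. The same recursion defines $\mu_\Fcal$ for an infinite collection with
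finitely many members between any two.

\subsection{Generalized rank invariant}\label{sec:GRI}

Let $M$ be a $P$-module and $I\in\Int(P)$. The limit $\varprojlim M|_I$ is the
space of \textbf{sections}: families $(s_p\in M_p)_{p\in I}$ compatible with
the structure maps. The colimit $\varinjlim M|_I$ is the quotient of
$\bigoplus_{p\in I}M_p$ that identifies each vector with its images under the
structure maps. Since $I$ is connected, the map
\[
\psi:\varprojlim M|_I\to\varinjlim M|_I,\qquad s\mapsto[s_p],
\]
does not depend on the choice of $p\in I$.

\begin{definition}[\cite{KM}]
Set $\rk_M(I):=\operatorname{rank}\psi$. The \textbf{GRI of $M$ over $\Ical$}
is the restriction of $\rk_M$ to $\Ical$. The GRI over $\Int(P)$ is the
\textbf{Int-GRI}.
\end{definition}

We need three immediate consequences of the definition.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} $\rk_{M\oplus N}(I)=\rk_M(I)+\rk_N(I)$, because $\psi$ is then
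block diagonal.
\item\label{R2} If $M|_I$ is the constant module $k$, then $\rk_M(I)=1$,
because $\psi$ is the identity of $k$.
\item\label{R3} If $M_q=0$ for some $q\in I$, then $\rk_M(I)=0$, because
$\psi(s)=[s_q]$.
\end{enumerate}

\section{Completeness of the generalized rank invariant}\label{sec:main}

Section \ref{sec:proof} proves the main theorem. Section \ref{sec:known}
compares the proof with earlier ones.

\subsection{The Completeness theorem}\label{sec:proof}

\begin{theorem}[{Completeness, \cite[Section 4.2]{CKM}}]\label{thm:main}
The following hold for every poset $P$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $\Ical\subseteq\Int(P)$ be arbitrary. If $\Ical$-decomposable
$P$-modules $M$ and $N$ have the same GRI over $\Ical$, then $m_M=m_N$, and so
$M\cong N$.
\item If $M$ is interval-decomposable, then its multiplicities are the
M\"obius inversion of $\rk_M$ over $\Ical_M$. That is, for every
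$I\in\Ical_M$ we have the finite sum
\[
m_M(I)=\sum_{J\in\Ical_M,\ J\supseteq I}\rk_M(J)\,\mu_{\Ical_M}(J,I).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $p\in P$. Let $\Fcal$ be any finite collection of intervals through $p$
that includes all bars of $M$ through $p$. Merge the summands that vanish at
$p$ into one module $M'$. This gives a \emph{finite} direct sum
\[
M\cong M'\oplus\bigoplus_{J\in\Fcal}(k_J)^{m_M(J)},\qquad M'_p=0 .
\]
Let $I,J\in\Fcal$. Then $\rk_{M'}(I)=0$ by \ref{R3} at $p$. Also
$\rk_{k_J}(I)=Z_\Fcal(I,J)$: use \ref{R2} if $I\subseteq J$, and \ref{R3} at a
point of $I\setminus J$ otherwise. By \ref{R1}, the column vector
$\rk_M|_\Fcal$ equals $Z_\Fcal\cdot m_M|_\Fcal$. Therefore
\begin{equation}\label{eq:main}
m_M|_\Fcal=Z_\Fcal^{-1}\cdot\rk_M|_\Fcal .
\end{equation}

(i) Let $\Fcal\subseteq\Ical$ consist of the bars of $M$ or $N$ through $p$.
Equation \eqref{eq:main} applies to both modules, with the same right-hand
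side, so $m_M=m_N$ on $\Fcal$. Every bar contains some point $p$, so
$m_M=m_N$.

(ii) Choose $p\in I$ and let $\Fcal$ consist of the bars of $M$ through $p$.
Every bar $J\supseteq I$ belongs to $\Fcal$, and hence
$\mu_\Fcal(J,I)=\mu_{\Ical_M}(J,I)$ for these $J$. The formula is row $I$ of
Equation \eqref{eq:main}.
\end{proof}

\subsection{Comparison with known results}\label{sec:known}

\begin{remark}\label{rem:compare}
The proofs for arbitrary posets in \cite{BOO,CKM} have two stages.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Counting.} One shows that $\rk_M(I)$ counts the bars containing
$I$. Infinitely many bars can meet $I$, and limits need not commute with
infinite direct sums, so this is a separate result. It is proved in
\cite[Proposition 2.1]{BOO} by analyzing the sum of the pieces that the bars
cut out of $I$, and it is quoted in \cite{CKM}. In our proof, all but finitely
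many of these pieces lie in $M'$, about which we need to know only that
$M'_p=0$.

\item \emph{Uniqueness.} One shows that these counts determine a possibly
infinite multiset. In \cite{BOO} one cancels common bars, shows that a maximal
bar exists among those remaining, and derives a contradiction. In \cite{CKM}
one uses M\"obius inversion of convolvable functions on locally finite posets,
and proves that the inverse does not depend on the chosen subposet. In our
proof, the choice of $p$ has already made the system finite.
\end{enumerate}
The earlier proofs are not long, and the underlying triangularity is the same.
The gain is that neither stage needs an argument of its own.
\end{remark}

The result of \cite{BOO} is more general than Theorem \ref{thm:main}(i). It
allows infinite-dimensional spaces $M_p$, and bars that are only nested unions
of members of $\Ical$. Our argument adapts to this setting.

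\begin{proposition}[{\cite[Proposition 2.10]{BOO}}]\label{prop:BOO}
Let $\Ical\subseteq\Int(P)$. Let $M$ and $N$ be direct sums of interval
modules, possibly with infinite-dimensional spaces, such that every bar is the
union of a nested subfamily of $\Ical$. If $\rk_M(I)=\rk_N(I)<\infty$ for all
$I\in\Ical$, then $m_M=m_N$.
\end{proposition}

\begin{proof}
We apply the reduction to one section at a time. Let $s$ be a section of $M$
over an interval $I$, and let $p\in I$. The vector $s_p$ lies in a finite
subsum of $M$. The component of $s$ in the complementary subsum vanishes at
$p$, so $\psi$ kills it. Hence the image of $\psi$ is the directed union of
the corresponding images for the finite subsums, each of which is a direct
summand of $M$. By \ref{R1}--\ref{R3},
\[
\rk_M(I)=\sum_{J\supseteq I}m_M(J)\quad\text{in }\Z_{\ge0}\cup\{\infty\},
\]
and likewise for $N$.

From now on, a bar means a bar of $M$ or of $N$. Let $J=\bigcup\Dcal$ be a
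bar, with $\Dcal\subseteq\Ical$ nested, and pick $A\in\Dcal$. Only finitely
many bars contain $A$. So a large enough $I\in\Dcal$ with $I\supseteq A$ lies
in exactly the same bars as $J$. Thus
$\rk_M(J)=\rk_M(I)=\rk_N(I)=\rk_N(J)<\infty$.

It follows that the set $\Fcal$ of bars containing any given bar is finite,
and that $Z_\Fcal\cdot m_M|_\Fcal=Z_\Fcal\cdot m_N|_\Fcal$. Now invert
$Z_\Fcal$.
\end{proof}

\section{M\"obius invertibility of the generalized rank invariant}
\label{sec:mobius}

We now turn to Question 2. Section \ref{sec:tame} derives an obstruction from
a base point and applies it to tame modules. Section \ref{sec:fp} treats
finitely presentable modules.

\begin{definition}[{\cite[Sections 3.1 and 3.2]{CKM}}]\label{def:MI}
The Int-GRI of $M$ is \textbf{M\"obius invertible} if there is a function
$\delta:\Int(P)\to\Z$ such that, for every $I\in\Int(P)$,
\[
\rk_M(I)=\sum_{J\in\Int(P),\ J\supseteq I}\delta(J)
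\]
and this sum has finitely many nonzero terms.
\end{definition}

For a connected $S\subseteq P$, let $\conv(S)$ be the set of all $x\in P$ with
$p\le x\le q$ for some $p,q\in S$. It is the smallest interval containing $S$.

\subsection{M\"obius invertibility vs.\ tameness}\label{sec:tame}

The next lemma is a form of the fooling set argument from communication
complexity.

\begin{lemma}\label{lem:fool}
Let $\Dcal$ be an infinite family of intervals with a common point $p$.
Suppose that $\rk_M(I)>0$ and $\rk_M(\conv(I\cup I'))=0$ for all distinct
$I,I'\in\Dcal$. Then the Int-GRI of $M$ is not M\"obius invertible.
\end{lemma}

\begin{proof}
Suppose $\delta$ exists. Since $\{p\}$ is an interval, the collection
$\Fcal:=\{J\ni p:\delta(J)\ne0\}$ is finite. So two distinct $I,I'\in\Dcal$
lie in exactly the same members of $\Fcal$. Then $\conv(I\cup I')$ also lies
in exactly those members, and thus has the same rank as $I$. This is a
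contradiction.
\end{proof}

A module is \textbf{tame} \cite{Miller} if it is the pullback
$\pi^*N=N\circ\pi$ of a module $N$ over a finite poset along an
order-preserving map $\pi$.

\begin{theorem}[{\cite[Section 3.3]{CKM}}]\label{thm:tame}
The Int-GRI of a tame $\Z^2$-module need not be M\"obius invertible.
\end{theorem}

The module and the intervals below are essentially those of \cite{CKM}. Lemma
\ref{lem:fool} replaces the analysis of maximal intervals and ascending chains
carried out there.

\begin{proof}
Let $M_{(x,y)}$ be $k$, $k^2$, $k$, $0$ when $x+y$ is negative, $0$, $1$,
greater than $1$, respectively. The maps within $\{x+y<0\}$ are identities,
and the maps $k\to k^2$ are diagonal. The maps $k^2\to M_{(x,1-x)}$ are the
first projection for even $x$ and the second projection for odd $x$. The
remaining maps are composites or zero. This module is pulled back from a
five-element poset, so it is tame.

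For $n\in\Z$, let $E_n$ consist of the even integers below $2n$ and the odd
integers above $2n$. Put
\[
I_n:=\{(x,y):x+y\le0\}\cup\{(x,1-x):x\in E_n\}.
\]
This set is closed downward in $\Z^2$ and contains $(0,0)$, so it is an
interval.

The vectors $1\in k$ and $(1,1)\in k^2$ form a section $s$ over $I_n$. For
$u\in I_n$ define $\lambda_u:M_u\to k$ as follows. If $M_u=k$, take the
identity. If $u=(x,-x)$, at most one point of $I_n$ lies strictly above $u$,
because $E_n$ has no two consecutive elements. Take the structure map to that
point, or the first projection if there is none. The $\lambda_u$ commute with
the structure maps, so they define a functional on the colimit. Its value on
$\psi(s)$ is $1$. Hence $\rk_M(I_n)>0$.

For $n<m$, the set $I_n\cup I_m$ contains $u=(2n,-2n)$ and both of its upper
neighbors, $(2n,1-2n)$ and $(2n+1,-2n)$. Each standard basis vector of $M_u$
maps to zero at one of these neighbors. So $M_u$ maps to zero in the colimit
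over $\conv(I_n\cup I_m)$, and the rank there is $0$. Apply Lemma
\ref{lem:fool}.
\end{proof}

\subsection{M\"obius invertibility vs.\ finite presentability}\label{sec:fp}

Write $q^\uparrow:=\{x:x\ge q\}$ and $q^\downarrow:=\{x:x\le q\}$. An
$\R^d$-module is \textbf{finitely presentable} if it is the cokernel of a map
between finite direct sums of modules $k_{a^\uparrow}$. We call the points $a$
that occur the \textbf{degrees} of the presentation.

\begin{theorem}[\cite{CKM26}]\label{thm:fp}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $d\le2$, every finitely presentable $\R^d$-module has a M\"obius
invertible Int-GRI.
\item For each $d\ge3$, some finitely presentable $\R^d$-module does not.
\end{enumerate}
\end{theorem}

The hypothesis $d\le2$ enters only through the following lemma.

\begin{lemma}\label{lem:box}
Let $d\le2$, let $I\in\Int(\R^d)$, and let $B$ be a product of $d$ intervals
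of $\R$. Then $I\cap B$ is empty or connected.
\end{lemma}

\begin{proof}
It suffices to join two incomparable points $p,q\in I\cap B$. Then $d=2$, and
we may take $p$ and $q$ to be the upper left and lower right corners of a
closed rectangle $C\subseteq B$. Let $c:\R^2\to C$ move each coordinate to the
nearest value allowed in $C$. The map $c$ preserves order and fixes $p$ and
$q$. We show that $c(I)\subseteq I$. Then $c$ turns a sequence joining $p$ to
$q$ in $I$ into one in $I\cap B$.

Let $x\in I$ with $c(x)\ne x$. If $c(x)<x$, then $c(x)$ is on the top or right
side of $C$, so $c(x)\ge p$ or $c(x)\ge q$. By convexity, $c(x)\in I$. The
case $c(x)>x$ is dual. Otherwise one coordinate was raised and the other
lowered, so $c(x)\in\{p,q\}$.
\end{proof}

We also use the theorem on final functors and its dual
\cite[Section IX.3, Theorem 1]{MacLane}, in the following form. Let $f:I\to J$
be an order-preserving map such that $f^{-1}(q^\downarrow)$ and
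$f^{-1}(q^\uparrow)$ are connected for every $q\in J$. Then, for every
$J$-module $N$, the outer two of the canonical maps
\begin{equation}\label{eq:final}
\varprojlim N\longrightarrow\varprojlim f^*N
\stackrel{\psi}{\longrightarrow}\varinjlim f^*N\longrightarrow\varinjlim N
\end{equation}
are isomorphisms. Here $I$ and $J$ are assumed connected, and the composite is
the map $\psi$ of $N$. So $\rk_{f^*N}(I)=\rk_N(J)$.

\begin{proof}[Proof of Theorem \ref{thm:fp}(i)]
Fix a finite presentation of $M$. Let $G\subseteq\R$ consist of all
coordinates of its degrees, together with one number $g$ smaller than all of
them. Put $Q:=G^d$. Let $\pi:\R^d\to Q$ round each coordinate down to $G$,
sending numbers below $g$ to $g$. A degree $a$ satisfies $a\le x$ if and only
if $a\le\pi(x)$. Hence $M\cong\pi^*N$ for $N:=M|_Q$.

Let $I\in\Int(\R^d)$ and put $J:=\conv(\pi(I))\in\Int(Q)$. For $q\in J$, the
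sets $I\cap\pi^{-1}(q^\downarrow)$ and $I\cap\pi^{-1}(q^\uparrow)$ are
nonempty by the definition of $J$. They are connected by Lemma \ref{lem:box}.
So Equation \eqref{eq:final} gives $\rk_M(I)=\rk_N(J)$. With
$\varepsilon:=Z_{\Int(Q)}^{-1}\cdot\rk_N$, we obtain
\[
\rk_M(I)=\sum_{K\in\Int(Q),\ K\supseteq J}\varepsilon(K)
=\sum_{K\in\Int(Q),\ \pi^{-1}(K)\supseteq I}\varepsilon(K).
\]
The finitely many sets $\pi^{-1}(K)$ are distinct and convex. Each is
connected, because it contains $K$ and is a union of connected fibers that
meet $K$. So we may set $\delta(\pi^{-1}(K)):=\varepsilon(K)$, and $\delta:=0$
on all other intervals.
\end{proof}

The next example is a variant of the hexagonal module on $\{0,1\}^3$ in
\cite[Section 4.3]{CKM}.

\begin{proof}[Proof of Theorem \ref{thm:fp}(ii)]
View $\R^3$ as a convex subset of $\R^d$ by appending zeros. Let $M$ have
generators $e_1,e_2,e_3$ in degrees $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, and
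relations
\[
e_1=e_3\text{ at }(1,0,1),\qquad e_2=e_3\text{ at }(0,1,1),\qquad
e_1=0\text{ at }(1,1,0).
\]
For $0<t<1$ define, inside $\R^3$, the convex set
\[
I_t:=\bigl((1,0,t)^\uparrow\cup(0,1,0)^\uparrow\cup(0,0,1)^\uparrow\bigr)
\setminus(1,1,t)^\uparrow .
\]
It is connected, since it contains
$(1,0,t)<(1,0,1)>(0,0,1)<(0,1,1)>(0,1,0)$.

For $x\in I_t$, the set $T(x):=\{i:x_i\ge1\}$ has one or two elements, and
$M_x$ has basis $e_{\max T(x)}$. The map $M_x\to M_y$ preserves these basis
vectors unless $T(x)=\{1\}$ and $T(y)=\{1,2\}$. This exception cannot occur in
$I_t$, as it would give $x\ge(1,0,t)$ and so $y\ge(1,1,t)$. By \ref{R2},
$\rk_M(I_t)=1$.

For $s<t$, the structure map from $x=(1,0,s)\in I_s$ to $(1,1,s)\in I_t$ is
zero. So $M_x$ maps to zero in the colimit over $\conv(I_s\cup I_t)$, and the
rank there is $0$. Apply Lemma \ref{lem:fool} with $p=(0,0,1)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

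Our answer to Question 1 and the negative answers to Question 2 rest on the
same fact: only finitely many bars, signed or not, pass through a given point.
For interval-decomposable modules, this turns completeness into a finite
triangular system. For general modules, it allows only finitely many patterns
of containment among the intervals through that point. We leave two questions.

\begin{itemize}
\item Every failure of M\"obius invertibility above is witnessed by an
infinite family as in Lemma \ref{lem:fool}. Is this always so, if the
hypothesis is relaxed to $\rk_M(\conv(I\cup I'))<\rk_M(I)$?
\item For $d\ge3$, which natural collections of intervals satisfy the
conclusion of Lemma \ref{lem:box}? The rank formula in the proof of Theorem
\ref{thm:fp}(i) holds for every such interval.
\end{itemize}

\end{document}
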